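\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{definition}[thm]{Definition}

\newcommand{\E}{\operatorname{\mathbf E}}
\newcommand{\Prob}{\operatorname{\mathbf{Pr}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Loss}{\mathrm{Loss}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\eps}{\epsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\alg}{\mathcal A}

\title{Pandora Box Problem with Nonobligatory Inspection:\\
Short Proofs of Hardness and Approximability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Pandora box problem of Weitzman (1979), a searcher pays to learn the values of options and then selects one. If she may also select an option unseen, Weitzman's index policy is no longer optimal. Fu, Li and Liu (2022) proved that finding an optimal policy is then $\NP$-hard, even for values in $\{0,\frac12,1\}$, and that a polynomial-time approximation scheme (PTAS) exists.

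We give short, self-contained proofs of both theorems. Our hardness proof covers the same restricted instances and rests on computing the effect of swapping two adjacent boxes. Our PTAS works directly with orders of boxes and needs no general framework for stochastic dynamic programs. With little extra work, the reduction also rules out a fully polynomial scheme (FPTAS) unless $\mathsf P=\NP$, which answers a question of Fu, Li and Liu.
\end{abstract}

\section{Introduction}

Weitzman~\cite{Wei79} modeled costly search by $n$ closed boxes with independent random values. Opening a box has a price and shows its value, and in the end the searcher keeps one box. If only an opened box can be kept, it is optimal to rank the boxes by an index that is computed for each box separately. In \emph{Pandora's problem with nonobligatory inspection} (PNOI), a closed box can be kept as well~\cite{GMS08,Dov18}. The best order of inspection may then depend on what has been seen.

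Fu, Li and Liu~\cite{FLL23} proved that PNOI is $\NP$-hard and has a PTAS. In this work we reprove the hardness theorem on the same class of instances (Theorem~\ref{thm:hard}) and the existence of a PTAS (Theorem~\ref{thm:ptas}). We also show that there is no FPTAS unless $\mathsf P=\NP$ (Theorem~\ref{thm:nofptas}). The only outside results we use are Weitzman's theorem and the hardness of Subset Sum and, for Theorem~\ref{thm:nofptas}, of 3-Partition.

\paragraph{Computational Hardness for PNOI.}
We keep the layout of the reduction in~\cite{FLL23}. On their instances a policy comes down to an order of the boxes, and its payoff is compared with that of the index policy. There is one box for each input integer, a backup box that has to come last, and a separator whose position splits the integers into two groups.

Most of the work in~\cite{FLL23} goes into evaluating an order. Each integer gets a slightly different index, and the interactions among these indices must be bounded. Products are then approximated by exponentials to second order, a parameter is tuned to place the minimum of the resulting function, and strong convexity separates that minimum from its neighbors.

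Two changes remove these steps. First, all the integers get the \emph{same} index, and we perturb a probability instead. The instance then uses just three fixed indices. Second, we never expand the payoff of an order, but only compare orders that differ by one adjacent swap. Each such difference has a short exact formula. A first-order estimate shows that it is essentially the increment of $(\text{sum behind the separator}-\text{target})^2$, which is the objective needed for Subset Sum. With several separators, the same calculation encodes 3-Partition.

\paragraph{Polynomial-Time Approximation Scheme.}
The schemes of~\cite{FLL23} and of Beyhaghi and Cai~\cite{BC23} both reduce PNOI to the framework of Fu, Li and Xu~\cite{FLX18}, which approximates arbitrary decision trees. We use instead that an optimal policy is given by a single order, whose payoff obeys a monotone recursion. We cut this order into $O(1/\eps)$ blocks and search for an order whose blocks have about the same statistics. Monotonicity keeps the errors of different blocks from adding up. The running time is $(n/\eps)^{O(\eps^{-3})}$ times a polynomial in the input length; the bound quoted for the framework in~\cite{FLL23} is $n^{2^{O(\eps^{-3})}}$.

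\subsection{Additional Related Works}

Guha, Munagala and Sarkar~\cite{GMS08} gave a $0.8$-approximation for PNOI and the first structure theorem. The two-phase form of optimal policies is due to~\cite{FLL23} and~\cite{BC23}, and Lemma~\ref{lem:structure} is a version of it. Beyhaghi, Han and Luqman~\cite{BHL26} recently extended the PTAS to the selection of several boxes, again through~\cite{FLX18}. We know of no hardness proof for PNOI other than that of~\cite{FLL23}. Agrawal, Sethuraman and Zhang~\cite{ASZ20} proved hardness of a related ordering problem in optimal stopping.

Adjacent swaps are a classical tool in scheduling~\cite{Smi56}. Segev and Singla~\cite{SS21} treat free-order prophets by cutting an optimal order into buckets and matching the total marginal gain of each. Our PTAS follows that plan, with the added difficulty that the gain of a box depends on the set of boxes behind it. Signatures for expected maxima appear in Chen et al.~\cite{CHL16}, our grid for large values is taken from~\cite{FLL23}, and trimming a dynamic program goes back to Ibarra and Kim~\cite{IK75}.

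\section{Preliminaries}

Box $i\in[n]$ has a cost $c_i\ge0$ and a value $v_i\ge 0$ with mean $\mu_i$. The values are independent and have finite supports, and all data are explicitly listed rationals. A policy opens boxes one at a time, and ends by taking either the best value in hand (initially $0$) or a closed box. Its payoff is the expectation of the value taken minus the costs paid. Randomization does not raise the optimum, so policies are deterministic. To \emph{compute} a policy is to output a description from which each action can be found in polynomial time.

Let $V_S(v)$ be the optimal future payoff when the boxes in $S$ are closed and $v\ge0$ is in hand. Thus $\OPT=V_{[n]}(0)$, and
\begin{equation}\label{eq:bellman}
V_S(v)=\max\Big\{v,\ \max_{i\in S}\mu_i,\ \max_{i\in S}\big(\E V_{S-i}(\max\{v,v_i\})-c_i\big)\Big\}.
\end{equation}
Let $W_S(v)$ be the optimum when closed boxes may not be taken. It satisfies the same recursion without the middle term.

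\paragraph{The Index Policy.}
Write $x_+=\max\{x,0\}$. The \emph{index} $\tau_i$ is the least number with $\E(v_i-\tau_i)_+\le c_i$. Put $\kappa_i=\min\{v_i,\tau_i\}$ and $K_S=\max_{i\in S}\kappa_i$, with $K_\emptyset=-\infty$. The \emph{index policy} opens boxes by decreasing index, and stops once no remaining index exceeds the value in hand.

\begin{thm}[\cite{Wei79,KWW16}]\label{thm:index}
The index policy attains $W_S(v)$, and $W_S(v)=\E\max\{v,K_S\}$.
\end{thm}

\paragraph{Orders.}
An \emph{order} is a list of distinct boxes, and $i\sigma$ is the order $\sigma$ with $i$ put in front. In a subscript, an order stands for its set of boxes. For a function $f$, let $\Gamma_i(f)=\big(\E[f(v_i)_+]-c_i\big)_+$, which is monotone in $f$. Define $U(z)=\mu_z$ for a single box $z$, and
\begin{equation}\label{eq:U}
U(i\sigma)=U(\sigma)+\Gamma_i\big(W_\sigma-U(\sigma)\big)
=\max\big\{U(\sigma),\ \E\max\{U(\sigma),W_\sigma(v_i)\}-c_i\big\}.
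\end{equation}
The next lemma is proved in Appendix~\ref{app:structure}. The hardness proof does not use it.

\begin{lemma}\label{lem:structure}
Given an order $\sigma$, one can compute in polynomial time both $U(\sigma)$ and a policy with payoff at least $U(\sigma)$. Some order of all the boxes has $U(\sigma)=\OPT$.
\end{lemma}

\section{Hardness of PNOI}

We work with the class of instances introduced in~\cite{FLL23}, under the same name.

\begin{definition}
In an \emph{LCLRS3 instance}, each $v_i$ equals $1,\frac12,0$ with probabilities $p_i,q_i,r_i$ respectively, and $p_i>0$, $c_i>0$ and $\mu_i<\frac12\le\tau_i$.
\end{definition}

Here $\mu_i<\frac12$ is equivalent to $p_i<r_i$, and $\tau_i\ge\frac12$ gives $c_i=p_i(1-\tau_i)$.

\begin{thm}\label{thm:hard}
On LCLRS3 instances, computing an optimal policy is $\NP$-hard. So is deciding whether $\OPT$ is at least a given rational.
\end{thm}

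Section~\ref{sec:normal} rederives two facts from~\cite{FLL23} that turn the problem into one about orders. Sections~\ref{sec:reduction} and~\ref{sec:correct} contain the new reduction.

\subsection{Normal Policies and Their Payoffs}\label{sec:normal}

The \emph{normal policy} of an order opens the boxes in turn while it sees zeros. It stops on a $1$ and switches to the index policy on a $\frac12$. If it reaches the last box $z$, it takes $z$ closed. Since $p_i-c_i=p_i\tau_i$, its payoff $P$ satisfies
\begin{equation}\label{eq:P}
P(z)=\mu_z,\qquad P(i\sigma)=p_i\tau_i+q_iW_\sigma(\half)+r_iP(\sigma).
\end{equation}

\begin{lemma}\label{lem:normal}
From any policy $\alg$ one can extract, in polynomial time, an order $\sigma$ of all the boxes such that $P(\sigma)$ is at least the payoff of $\alg$. In particular $\OPT=\max_\sigma P(\sigma)$.
\end{lemma}

\begin{proof}
Run $\alg$, answering $0$ to every inspection. Let $\sigma$ list the opened boxes in the order of opening and then the others, ending with the box taken closed if there is one. Call the last box $z$.

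We compare $\alg$ with $P$ backwards along this run. Once $\alg$ stops or opens $z$, its future payoff is at most $\mu_z$. The value of $P$ on the remaining suffix is at least $\mu_z$, because it is an average of $\mu_z<\frac12$ and numbers that are at least $\frac12$. Now suppose $\alg$ opens an earlier box $i$, followed in $\sigma$ by the suffix $\pi$. After a $1$ it earns at most $1$. After a $\frac12$ it earns at most $W_\pi(\frac12)$, as no closed box is then worth taking. After a $0$ it earns at most $P(\pi)$, by induction. By~\eqref{eq:P}, its future payoff is at most $P(i\pi)$.
\end{proof}

For an order $\sigma$ of all the boxes, let $R_i$ be the product of $r_j$ over the boxes $j$ before $i$. Let $M_i$ be the maximum of $\frac12$ and the $\kappa_j$ of the boxes after $i$. Let $R$ be the product of all the $r_j$.

\begin{lemma}\label{lem:loss}
If $\sigma$ ends with $z$, then
\[
P(\sigma)=C_0+R\,\frac{c_z}{r_z}-\Loss(\sigma),\qquad\text{where}\quad
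\Loss(\sigma)=\sum_{i\ne z}R_i\,p_i\,\E(M_i-\tau_i)_+
\]
and $C_0=W_\sigma(\frac12)-R/2$ does not depend on the order.
\end{lemma}

\begin{proof}
Write $w(\pi)=W_\pi(\frac12)$. We have $\kappa_i=\tau_i$ if $v_i=1$, and $\kappa_i\le\frac12$ otherwise. So for a suffix $i\pi$, Theorem~\ref{thm:index} gives $w(i\pi)=p_i\big(\tau_i+\E(M_i-\tau_i)_+\big)+(1-p_i)w(\pi)$. Subtracting~\eqref{eq:P},
\[
w(i\pi)-P(i\pi)=p_i\,\E(M_i-\tau_i)_++r_i\big(w(\pi)-P(\pi)\big).
\]
Unroll this recursion down to $w(z)-P(z)=r_z/2-c_z$, and use $R_zr_z=R$.
\end{proof}

\subsection{Reduction}\label{sec:reduction}

In Subset Sum we are given positive integers $a_1,\dots,a_n$ with sum $A$ and an integer $0\le T\le A$. Deciding whether some of the $a_i$ sum to $T$ is $\NP$-complete~\cite{GJ79}. Put
\[
\lambda=\frac1{100A^3},\qquad \eta=\lambda A\le\frac1{100},\qquad t=\lambda T\le \eta .
\]
We build the following $n+2$ boxes, each with cost $c=p(1-\tau)$.
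\begin{center}
\begin{tabular}{lccc}
\toprule
box & $p$ & $q$ & $\tau$\\
\midrule
separator $s$ & $1/12$ & $(5+2t)\,p_s$ & $0.50$\\
item $i\in[n]$ & $\lambda a_i$ & $p_i+p_i^2/2$ & $0.51$\\
backup $b$ & $1/3$ & $1/6$ & $0.52$\\
\bottomrule
\end{tabular}
\end{center}
We have $r_s=\frac12-\frac t6\ge0.49$, $r_i\ge1-3p_i$ and $r_b=\frac12$, so this is an LCLRS3 instance. The $p_i$ of the items sum to $\eta$, so any product of their $r_i$ lies in $[1-3\eta,1]$.

\begin{claim}\label{clm:last}
Every order that maximizes $P$ ends with $b$.
\end{claim}

\begin{proof}
We have $R\ge0.97\cdot0.49\cdot0.5>0.2$. Also $c_b/r_b=0.32$, while $c_z/r_z<0.1$ for $z\neq b$. So ending with $b$ raises the middle term in Lemma~\ref{lem:loss} by more than $0.04$. The loss always lies in $[0,0.02]$, since indices differ by at most $0.02$ and $\sum_iR_ip_i\le1$.
\end{proof}

From now on all orders end with $b$, and the task is to minimize the loss. For an item $i$, we have $M_i>\tau_i$ exactly when $v_b=1$, so $\E(M_i-\tau_i)_+=\frac1{300}$. For the separator,
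\[
\E(M_s-\tau_s)_+=\tfrac13\cdot0.02+\tfrac23\cdot0.01\cdot(1-Y)=\frac{2(2-Y)}{300},
\qquad Y=\prod_{\text{items $i$ after }s}(1-p_i).
\]
Therefore
\begin{equation}\label{eq:Lambda}
\Lambda(\sigma):=300\,\Loss(\sigma)=\sum_{i\in[n]}R_ip_i+2R_sp_s(2-Y).
\end{equation}

\paragraph{Intuition of the Reduction.}
Moving an item ahead of the separator raises the item's term in~\eqref{eq:Lambda} and lowers the separator's. The constants make the two changes cancel at first order. What remains is nearly proportional to $p_i(t-y-p_i/2)$, where $y$ is the total $p$ of the items left behind. The summand $p_i/2$ comes from the correction $p_i^2/2$ in $q_i$, and it makes this expression the increment of a square.

\subsection{Correctness of the Reduction}\label{sec:correct}

Let $y(\sigma)$ be the sum of $p_i$ over the items after $s$, and put
\[
D(\sigma)=\Lambda(\sigma)-p_s\,\big(y(\sigma)-t\big)^2 .
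\]

\begin{lemma}\label{lem:swap}
Any two orders ending with $b$ satisfy $|D(\sigma)-D(\sigma')|\le\eta^3$.
\end{lemma}

\begin{proof}
One order can be turned into the other by adjacent swaps, with each pair of boxes swapped at most once and $b$ never moved. A swap affects only the terms of the two swapped boxes in~\eqref{eq:Lambda}. Let $\rho$ be the product of the $r_j$ in front of the pair.

\emph{Two items $i,j$.} Here $y(\sigma)$ does not change, and
\[
\Lambda(\cdots ij\cdots)-\Lambda(\cdots ji\cdots)
=\rho\,(p_i+r_ip_j-p_j-r_jp_i)=\rho\,(p_iq_j-p_jq_i)=\tfrac12\rho\,p_ip_j(p_j-p_i).
\]
So $D$ changes by at most $\eta p_ip_j/2$.

\emph{An item $i$ and the separator.} Let $y$ be the sum of $p_j$, and $Y=1-u$ the product of $1-p_j$, over the items behind the pair. Since $1-r_s=2p_s(3+t)$,
\begin{align}
\Lambda(\cdots is\cdots)-\Lambda(\cdots si\cdots)
&=\rho\big[p_i+2r_ip_s(2-Y)-2p_s\big(2-(1-p_i)Y\big)-r_sp_i\big]\notag\\
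&=2\rho p_s\big[(1+t)p_i-q_i(2-Y)\big]\notag\\
&=2p_sp_i\cdot\rho\big[t-u-p_i/2-p_iu/2\big].\label{eq:swap}
\end{align}
The corresponding difference of the squares is
\begin{equation}\label{eq:square}
p_s(y-t)^2-p_s(y+p_i-t)^2=2p_sp_i\cdot\big[t-y-p_i/2\big].
\end{equation}
Both $y-u$ and $p_iu/2$ lie in $[0,\eta^2/2]$, because $y-y^2/2\le u\le y\le\eta$. So the brackets in~\eqref{eq:swap} and~\eqref{eq:square} differ by at most $\eta^2/2$. The second bracket has absolute value at most $\eta$, and $1-3\eta\le\rho\le1$. Hence $D$ changes by at most $2p_sp_i(\eta^2/2+3\eta^2)\le8p_sp_i\eta^2$.

Summing over all pairs, the total change is at most $\eta^3/4+8p_s\eta^3\le\eta^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Compute $C=D(\sigma_0)$ for any one order $\sigma_0$ ending with $b$. Let $a(\sigma)$ be the sum of the $a_i$ after $s$. Since $\eta^3=\lambda^2/100$, Lemma~\ref{lem:swap} says that
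\[
\Big|\Lambda(\sigma)-C-\frac{\lambda^2}{12}\big(a(\sigma)-T\big)^2\Big|\le\frac{\lambda^2}{100}.
\]
As $a(\sigma)-T$ is an integer, $\Lambda(\sigma)\le C+\lambda^2/100$ holds if and only if $a(\sigma)=T$. Any set of items can be placed after $s$. By Lemmas~\ref{lem:normal} and~\ref{lem:loss} and Claim~\ref{clm:last}, the Subset Sum instance therefore has a solution if and only if
\[
\OPT\ \ge\ C_0+0.32R-\frac{C+\lambda^2/100}{300}.
\]
The instance and this threshold are computable in polynomial time. Given an optimal policy, Lemma~\ref{lem:normal} yields an optimal order, and~\eqref{eq:P} then yields $\OPT$.
\end{proof}

\subsection{Ruling Out an FPTAS}

\begin{thm}\label{thm:nofptas}
Unless $\mathsf P=\NP$, PNOI has no FPTAS, even on LCLRS3 instances.
\end{thm}

\begin{proof}
In 3-Partition we are given $3m$ integers $a_i\in(T/4,T/2)$ with sum $A=mT$, and ask whether they split into $m$ groups of sum $T$. This is $\NP$-complete even for input in unary~\cite{GJ79}. Use the items and backup above, now with $\lambda=1/(100mA^3)$ and $\eta=\lambda A$. Take $m$ separators $s_1,\dots,s_m$ of index $\frac12$, with
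\[
p_{s_k}=\frac1{12m},\qquad q_{s_k}=(5+2t_k)\,p_{s_k},\qquad t_k=\lambda(m+1-k)T\le\eta .
\]
The product of their $r$'s is at least $\frac12-\frac\eta6\ge0.49$, so Claim~\ref{clm:last} holds with the same proof. Separators do not affect any $M_i$, so~\eqref{eq:Lambda} holds with one term for each separator.

The separators share their $p$ and their index, and $r_{s_1}<\dots<r_{s_m}$. Exchanging two of them that are out of this order lowers the factors $R_j$ in the positions between them and in the later of the two positions, and changes nothing else in $\Lambda$. So we need only consider orders in which they appear as $s_1,\dots,s_m$. Let $y_k$ be the sum of $p_i$ over the items after $s_k$, and put
\[
\omega_k=p_{s_k}\prod_{j<k}r_{s_j}\in\Big[\frac1{25m},\frac1{12m}\Big],\qquad
D=\Lambda-\sum_k\omega_k(y_k-t_k)^2 .
\]
Two such orders are joined by adjacent swaps that never exchange two separators and exchange each other pair at most once. Swaps of items are bounded as before. When item $i$ passes $s_k$, identity~\eqref{eq:swap} holds with $t_k$ for $t$, and $\rho p_{s_k}$ is $\omega_k$ times a number in $[1-3\eta,1]$. So $D$ changes by at most $8\omega_kp_i\eta^2$. Since $\sum_k\omega_k\le\frac1{12}$, again $D$ varies by at most $\eta^3=\lambda^2/(100m)$.

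Let $C$ be the value of $D$ on one such order. A 3-partition exists exactly when some order has $y_k=t_k$ for all $k$. In that case $\min\Lambda\le C+\lambda^2/(100m)$. Otherwise $\min\Lambda\ge C+\lambda^2/(25m)-\lambda^2/(100m)$. The resulting bounds on $\OPT$ are computable and differ by $\gamma=\lambda^2/(15000m)$, which is inverse polynomial in the unary input. Since $\OPT\le1$, an FPTAS run with $\eps=\gamma/2$, followed by Lemma~\ref{lem:normal}, would tell the two cases apart.
\end{proof}

\section{Polynomial-Time Approximation Scheme}\label{sec:ptas}

We now return to arbitrary instances, with $n\ge2$.

\begin{thm}\label{thm:ptas}
For $0<\eps\le\frac12$, a policy with payoff at least $(1-\eps)\OPT$ can be computed in time $(n/\eps)^{O(\eps^{-3})}$ times a polynomial in the input length.
\end{thm}

By~\eqref{eq:bellman} and induction, $V_S(v)\le W_S(v)+\max_{i\in[n]}\mu_i$. Unless $\OPT=0$, we may thus scale the instance so that $\max\{W_{[n]}(0),\max_i\mu_i\}=1$, and then $1\le\OPT\le2$. Put $\delta=1/\lceil24/\eps\rceil$. By Lemma~\ref{lem:structure}, it suffices to find an order with $U\ge\OPT-24\delta$.

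Theorem~\ref{thm:index} gives $W_S(v)=v+\int_v^\infty\Prob[K_S>t]\,dt$. Hence
\begin{equation}\label{eq:mono}
0\le W_{S'}(v)-W_S(v)\le W_{S'}(0)-W_S(0)\qquad\text{for }S\subseteq S'\text{ and }v\ge0 .
\end{equation}

\subsection{Signatures and Trimming}

The first of our two tools describes the function $W_S$ by a few numbers. The second enumerates such descriptions. Both are proved in Appendix~\ref{app:ptas}.

\begin{lemma}\label{lem:sig}
Sets of boxes can be given efficiently computable signatures $x(S)\in[0,2]^d$, with $d=O(\delta^{-2})$, such that:
\begin{enumerate}
\item each coordinate has the form $\prod_{j\in S}\alpha_j$ with $\alpha_j\in[0,1]$, or $\sum_{j\in S}\beta_j$ with $\beta_j\ge0$;
\item if $\|x(S)-x(S')\|_\infty\le\delta^2$, then $|W_S(v)-W_{S'}(v)|\le6\delta$ for all $v\ge0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:trim}
Suppose at most $n$ boxes receive, one after another, one of $k$ labels each, and every partial labeling has a vector in $[0,2]^h$. Suppose labeling a box updates the vector by a map that depends only on the box and the label and does not increase $\ell_\infty$ distances. Then with $k(n/\delta)^{O(h)}$ updates one can list $(n/\delta)^{O(h)}$ labelings, such that the vector of every labeling is within $\delta^2$ of the vector of a listed one.
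\end{lemma}

Applying Lemma~\ref{lem:trim} to $x$, with the labels ``in'' and ``out'', gives a family $\mathcal Q$ of $(n/\delta)^{O(d)}$ sets. Every $W_S$ is uniformly within $6\delta$ of $W_Q$ for some $Q\in\mathcal Q$.

\subsection{The Algorithm and Its Analysis}

A \emph{guess} consists of a number $1\le m\le3/\delta$, distinct \emph{anchor} boxes $e_0,\dots,e_m$, and, for each $\ell\in[m]$, a set $Q_\ell\in\mathcal Q$ and a multiple $u_\ell$ of $\delta$ in $[0,2]$. It defines the scores
\[
g_{i\ell}=\Gamma_i\big(W_{Q_\ell}+7\delta-u_\ell\big).
\]
An \emph{assignment} distributes the other boxes among blocks $B_1,\dots,B_m$. It defines the order $e_mB_m\cdots e_1B_1e_0$, with each block arranged arbitrarily. Let $S_\ell$ be the set of boxes behind $B_\ell$. The vector of the assignment consists of
\[
x(S_\ell)\quad\text{and}\quad\min\Big\{1,\sum_{i\in B_\ell}g_{i\ell}\Big\},\qquad\ell=1,\dots,m .
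\]
Assigning one more box multiplies each coordinate by a number in $[0,1]$ or adds a nonnegative number to it, possibly with a cap at $1$. So Lemma~\ref{lem:trim} applies.

For each guess, the algorithm lists assignments by Lemma~\ref{lem:trim}. Among all the resulting orders, it outputs one with the largest $U$.

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
The number of guesses and the length of each list are $(n/\delta)^{O(\delta^{-3})}$. All numbers have bit length polynomial in the input length and $1/\delta$. This gives the running time.

\emph{The right guess.} Let $\sigma$ be an order of all the boxes with $U(\sigma)=\OPT$. For a suffix $\pi$, put $\phi(\pi)=U(\pi)+W_\pi(0)\in[0,3]$. Neither summand decreases as $\pi$ grows. Let $\sigma_0=e_0$ be the last box. Given a proper suffix $\sigma_{\ell-1}$, let $B_\ell$ be the longest run of boxes directly in front of it, possibly empty, that avoids the first box of $\sigma$ and has $\phi(B_\ell\sigma_{\ell-1})\le\phi(\sigma_{\ell-1})+\delta$. Let $e_\ell$ be the box in front of that run, and put $\sigma_\ell=e_\ell B_\ell\sigma_{\ell-1}$. Every step but the last raises $\phi$ by more than $\delta$, so $\sigma=\sigma_m$ for some $m\le3/\delta$.

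Choose $Q_\ell\in\mathcal Q$ with $W_{Q_\ell}$ within $6\delta$ of $W_{S_\ell}$, and let $u_\ell$ be $U(\sigma_{\ell-1})$ rounded down to a multiple of $\delta$. By~\eqref{eq:mono}, every suffix $\pi$ from $\sigma_{\ell-1}$ to $B_\ell\sigma_{\ell-1}$ satisfies
\begin{equation}\label{eq:block}
u_\ell\le U(\pi)\le u_\ell+2\delta,\qquad W_\pi\le W_{S_\ell}+\delta\le W_{Q_\ell}+7\delta .
\end{equation}
By~\eqref{eq:U}, each $i\in B_\ell$ thus raises $U$ by at most $g_{i\ell}$. So $\Delta_\ell:=U(B_\ell\sigma_{\ell-1})-U(\sigma_{\ell-1})$ is at most $\min\{1,\sum_{i\in B_\ell}g_{i\ell}\}$. For this guess, the list therefore contains an assignment $B'_1,\dots,B'_m$ with
\begin{equation}\label{eq:found}
\sum_{i\in B'_\ell}g_{i\ell}\ge\Delta_\ell-\delta^2,\qquad
W_{S'_\ell}\ge W_{S_\ell}-6\delta\ge W_{Q_\ell}-12\delta\qquad\text{for all }\ell .
\end{equation}

\emph{Comparing the orders.} Let $\sigma'_\ell=e_\ell B'_\ell\cdots e_1B'_1e_0$ and $E_\ell=21\delta+\ell\delta^2$. We show by induction that $U(\sigma'_\ell)\ge U(\sigma_\ell)-E_\ell$, which is trivial for $\ell=0$. For the inductive step, we first claim that
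\begin{equation}\label{eq:step}
U(B'_\ell\sigma'_{\ell-1})\ge U(B_\ell\sigma_{\ell-1})-E_\ell .
\end{equation}
If the left side is at least $u_\ell-19\delta$, this follows from~\eqref{eq:block}. Otherwise each $i\in B'_\ell$ is put in front of a suffix $\pi$ with $U(\pi)<u_\ell-19\delta$ and, by~\eqref{eq:found}, $W_\pi\ge W_{Q_\ell}-12\delta$. Then $W_\pi-U(\pi)\ge W_{Q_\ell}+7\delta-u_\ell$, so $i$ raises $U$ by at least $g_{i\ell}$. The whole block raises $U$ by at least $\Delta_\ell-\delta^2$, and~\eqref{eq:step} follows from the induction hypothesis.

It remains to add the anchor $e_\ell$ to both orders. By~\eqref{eq:block} and~\eqref{eq:found}, $W_{B'_\ell\sigma'_{\ell-1}}\ge W_{B_\ell\sigma_{\ell-1}}-7\delta$. So both inputs $U$ and $W$ of the recursion~\eqref{eq:U} fall short by at most $E_\ell$. The last expression in~\eqref{eq:U} is monotone in these inputs, and drops by exactly $E_\ell$ when both do. This completes the induction, and $E_m\le24\delta$.
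\end{proof}

\section{Conclusion and Open Problems}

The hardness of PNOI can be read off from two swap identities, and a PTAS follows from one monotone recursion. Together with Theorem~\ref{thm:nofptas}, this shows that PNOI has a PTAS but, unless $\mathsf P=\NP$, no FPTAS. Our scheme still has $1/\eps$ in the exponent of $n$. It would be interesting to know whether the methods of~\cite{SS21} can bring the running time down to $f(\eps)$ times a polynomial.

\appendix

\section{Proof for the Preliminaries}\label{app:structure}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
The policy of an order takes its last box closed if it gets that far. At a suffix $i\pi$, it skips $i$ if $U(i\pi)=U(\pi)$, and otherwise opens $i$. If $W_\pi(v_i)>U(\pi)$, it then runs the index policy on $\pi$. If not, it ignores $v_i$ and continues with $\pi$. By~\eqref{eq:U}, its payoff is at least $U$. All these quantities are computable in polynomial time by Theorem~\ref{thm:index}.

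Next we show, by induction on $|S|$, that
\begin{equation}\label{eq:twophase}
V_S(v)=\max\{V_S(0),W_S(v)\}.
\end{equation}
The inequality $\ge$ is clear. For $\le$, consider the terms of~\eqref{eq:bellman}. We have $v\le W_S(v)$ and $\mu_i\le V_S(0)$. By induction,
\[
V_{S-i}(\max\{v,v_i\})=\max\{V_{S-i}(0),\ W_{S-i}(v),\ W_{S-i}(v_i)\}.
\]
If $V_{S-i}(0)\ge W_{S-i}(v)$, this equals $V_{S-i}(v_i)$ for every $v_i$, so opening $i$ is worth at most $V_S(0)$. Otherwise it equals $W_{S-i}(\max\{v,v_i\})$ for every $v_i$, so opening $i$ is worth at most $W_S(v)$. This proves~\eqref{eq:twophase}.

Finally, every nonempty $S$ has an order with $U\ge V_S(0)$, again by induction. If it is optimal to take a box $z$ closed, as it is when $|S|=1$, use any order ending with $z$. Otherwise it is optimal to open some $i$, and~\eqref{eq:twophase} gives $V_S(0)=\E\max\{V_{S-i}(0),W_{S-i}(v_i)\}-c_i$. Put $i$ in front of the order for $S-i$.
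\end{proof}

\section{Proofs for Section~\ref{sec:ptas}}\label{app:ptas}

\begin{proof}[Proof of Lemma~\ref{lem:sig}]
Let $\theta=1/\delta$ and $Z_S(v)=\sum_{j\in S}\E(\kappa_j-v)_+$. For $t\ge\theta$, Markov's inequality gives $\Prob[K_{[n]}>t]\le\delta$. Counting the outcomes in which exactly one $\kappa_j$ exceeds $t$, and using the union bound, we get
\[
(1-\delta)\sum_{j\in S}\Prob[\kappa_j>t]\le\Prob[K_S>t]\le\sum_{j\in S}\Prob[\kappa_j>t].
\]
Integrating, $(1-\delta)Z_S(v)\le W_S(v)-v\le Z_S(v)$ for $v\ge\theta$. In particular $Z_{[n]}(\theta)\le2$, so $Z_S(v)$ exceeds $W_S(v)-v$ by at most $2\delta$.

Let $t_0=\theta$. While $Z_{[n]}(t_k)>\delta$, define $t_{k+1}$ by $Z_{[n]}(t_{k+1})=Z_{[n]}(t_k)-\delta$. This gives at most $2/\delta+1$ points, which are easy to compute since $Z_{[n]}$ is piecewise linear. The signature of $S$ consists of the sums $Z_S(t_k)$ and of the products $\Prob[K_S\le t]=\prod_{j\in S}\Prob[\kappa_j\le t]$ for $t=0,\delta,2\delta,\dots,\theta$.

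Suppose the signatures of $S$ and $S'$ are within $\delta^2$. For $v\ge\theta$, let $t_k$ be the last point not exceeding $v$. Then $0\le Z_S(t_k)-Z_S(v)\le Z_{[n]}(t_k)-Z_{[n]}(v)\le\delta$. Hence $W_S(v)-v\in[Z_S(t_k)-3\delta,\ Z_S(t_k)]$, and likewise for $S'$. So $|W_S(v)-W_{S'}(v)|\le4\delta$.

For $v<\theta$, let $F$ and $F'$ be the distribution functions of $K_S$ and $K_{S'}$, so that $W_S(v)=W_S(\theta)-\int_v^\theta F$. On a grid interval $[t,t+\delta]$, monotonicity gives $|F-F'|\le F(t+\delta)-F(t)+\delta^2$. Summing over the intervals, $\int_0^\theta|F-F'|\le\delta+\theta\delta^2=2\delta$. So $|W_S(v)-W_{S'}(v)|\le6\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trim}]
Divide $[0,2]^h$ into cubes of side $\delta^2/n$, and start from the empty labeling. For each box in turn, extend every listed partial labeling in all $k$ ways, and keep only one extension in each cube. Updates do not increase distances, and each round of discarding costs at most $\delta^2/n$. By induction, after $j$ boxes the vector of every partial labeling is within $j\delta^2/n$ of the vector of a listed one.
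\end{proof}

\end{document}
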